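# A short proof of Polishchuk's theorem on logarithmic derivatives on noncommutative two-tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polishchuk determined the image of the logarithmic derivative $x\mapsto x^{-1}\delta_\tau(x)$ on the invertible elements of a smooth irrational rotation algebra. His proof uses the classification of holomorphic bundles on noncommutative tori and a noncommutative exponential series. We replace both by one linear ordinary differential equation. The only other input is the Riesz theory of compact operators. The proof gives the full theorem, and it also covers rational $\theta$.

## 1. The theorem and its history

Fix $\theta\in\mathbb R$ and $\tau\in\mathbb C\setminus\mathbb R$. Let $A=A_\theta$ be the Fréchet algebra of series $\sum u_{m,n}U_1^mU_2^n$ with rapidly decreasing coefficients, where $U_1U_2=e^{2\pi i\theta}U_2U_1$. We index the monomials by the lattice
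$$\Lambda=2\pi i(\mathbb Z+\mathbb Z\tau)\subset\mathbb C,$$
writing $e_\lambda=U_1^mU_2^n$ for $\lambda=2\pi i(m\tau+n)$. The derivation $\delta=\delta_\tau$ and the trace are
$$\delta\Big(\sum u_\lambda e_\lambda\Big)=\sum\lambda u_\lambda e_\lambda,\qquad \operatorname{tr}\Big(\sum u_\lambda e_\lambda\Big)=u_0 .$$
Thus the set of eigenvalues of $\delta$ is $\Lambda$, and $\ker\delta=\mathbb C$. Put
$$H=\{a\in A:\operatorname{tr}a=0\},\qquad d_a u=\delta u+[a,u],$$
$$\Omega=\{a\in H:\ \dim\ker(d_a\colon A\to A)=1\}.$$
The complement $H\setminus\Omega$ is Polishchuk's *discriminant hypersurface*.

Let $A^\times$ be the group of invertible elements of $A$, with the topology induced from $A$, and let $A^\times_0$ be its identity component. For $x\in A^\times$ set
$$L(x)=x^{-1}\delta x,\qquad \chi(x)=\operatorname{tr}L(x).$$

> **Theorem.**
>
> (i) The map $\chi\colon A^\times\to\mathbb C$ is a locally constant homomorphism with image $\Lambda$ and kernel $A_0^\times$.
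>
> (ii) The set $\Omega$ is open and dense in $H$, and $L$ induces homeomorphisms
> $$A^\times/\mathbb C^\times\xrightarrow{\ \sim\ }\Omega+\Lambda,\qquad A_0^\times/\mathbb C^\times\xrightarrow{\ \sim\ }\Omega .$$

### Previous work

For irrational $\theta$ this is the main result of Polishchuk [P1]. It is Theorem 3.6 of the published version and Theorem 2.6 of the arXiv version, whose numbering we follow. His proof has three main ingredients.

1. **A local inverse of $L$.** He constructs a formal exponential from a combinatorial identity (Theorem 1.1 and Lemma 1.2) and proves that it converges near $0$ (Theorem 2.2). Invertibility of the sum uses the fact that $A$ is inverse-closed in its $C^*$-completion (Lemma 2.1).
2. **The inclusion $\Omega\subset L(A^\times)+\mathbb C$.** This is the deep step. It comes from the classification of holomorphic bundles in [P2]. That classification uses Rieffel's description of projective modules [Ri], Riemann–Roch, Serre duality, a vanishing theorem, ample sequences, and the Fourier–Mukai equivalence of [PS].
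3. **Density and connectedness of $\Omega$.** These follow from a compactness argument (Proposition 2.5(ii)).

I know of no other proof of the full theorem. Later work quotes Polishchuk's results; see [Ro, Theorem 6.2] and [L, Theorem 2.2]. Part (i) alone can also be derived from the Pimsner–Voiculescu computation of $K_1$ [PV] together with Rieffel's nonstable $K$-theory [Ri, Theorem 8.3].

### What is new

We eliminate ingredients 1 and 2. The proof below uses no projective modules, $K$-theory, $C^*$-completion, formal exponential or inverse function theorem, and it assumes no result of [P1] or [P2]. It also removes the hypothesis that $\theta$ is irrational.

The idea is as follows. If $L(x(t))=a(t)$ and $b=x^{-1}x'$, then differentiating gives the linear equation $d_{a(t)}b=a'(t)$. This equation can be solved for $b$ as long as $a(t)$ stays in $\Omega$. So we first find $b$, and then recover $x$ from $x'=xb$. Invertibility of $x$, which was the main difficulty, is then automatic.

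This is an instance of Moser's path method [M]. From [P1] we keep, and reprove, the compactness argument, the computation of the fibres of $L$, and the use of connectedness of $\Omega$ to find $A_0^\times$. The weighted $\ell^1$-algebras used below are standard; compare [Ro].

### Facts used

We use two textbook facts about a complex Banach space $E$.

**(F1)** If $K$ is a compact operator on $E$, then $1+K$ is invertible if and only if it is injective. Moreover, $1+zK$ is invertible for all but countably many $z\in\mathbb C$ [D, §§XI.3–4].

**(F2)** If $T(t)$, $0\le t\le1$, is a norm-continuous family of bounded operators on $E$, then $v'=T(t)v$ has a unique $C^1$ solution on $[0,1]$ for each initial value $v(0)$ [D, §X.6].

## 2. Preliminaries

For $s=0,1,2,\dots$ let $B_s$ be the space of series $u=\sum u_\lambda e_\lambda$ with
$$\|u\|_s=\sum_\lambda(1+|\lambda|)^s|u_\lambda|<\infty .$$
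Each $B_s$ is a unital Banach algebra, because $e_\lambda e_\mu$ is a unimodular multiple of $e_{\lambda+\mu}$ and $1+|\lambda+\mu|\le(1+|\lambda|)(1+|\mu|)$. We have $A=\bigcap_s B_s$, and these norms define the usual topology of $A$. The derivation $\delta$ is bounded from $B_{s+1}$ to $B_s$, and inversion is continuous in each $B_s$. Hence $L$ is continuous on $A^\times$.

If $u$ and $\delta u$ lie in $B_s$, then $u\in B_{s+1}$, since $\|u\|_{s+1}=\|u\|_s+\|\delta u\|_s$. Induction on $s$ gives the regularity statement
$$u\in B_1,\quad \delta u=pu+uq\ \text{ with }p,q\in A\quad\Longrightarrow\quad u\in A. \tag{1}$$

Define $G$ by $G1=0$ and $Ge_\lambda=\lambda^{-1}e_\lambda$ for $\lambda\ne0$. On each $B_s$ this diagonal operator has norm $C=\max_{\lambda\ne0}|\lambda|^{-1}$. It is compact, because its diagonal entries tend to $0$. Clearly
$$\delta Gu=G\delta u=u-\operatorname{tr}u\qquad(u\in B_1). \tag{2}$$

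Finally, for $x,y\in A^\times$ and $u\in A$, the Leibniz rule gives
$$L(xy^{-1})=y\,\big(L(x)-L(y)\big)\,y^{-1}, \tag{3}$$
$$\delta(xux^{-1})=x\,(d_{L(x)}u)\,x^{-1}. \tag{4}$$

## 3. Proof of the theorem

### Step 1. The set $\Omega$ is open, dense and connected

For $a\in H$ define $K_au=G[a,u]$. This is a compact operator on $B_1$. It is linear in $a$, and $\|K_a\|\le2C\|a\|_1$. Commutators have trace zero and $\operatorname{tr}\circ\, G=0$, so (2) gives
$$\delta(1+K_a)u=d_au,\qquad \operatorname{tr}\big((1+K_a)u\big)=\operatorname{tr}u\qquad(u\in B_1). \tag{5}$$

An element of $B_1$ is zero exactly when both $\delta$ and $\operatorname{tr}$ annihilate it. By (5) and (1), therefore, $\ker(1+K_a)=H\cap\ker d_a$. Since $A=\mathbb C\oplus H$ and $d_a1=0$, (F1) yields
$$a\in\Omega\iff 1+K_a\text{ is invertible on }B_1. \tag{6}$$
Hence $\Omega$ is open in $H$ and contains $0$. By (F1) again, for each $a\in H$ we have $za\in\Omega$ for all but countably many $z\in\mathbb C$. Letting $z\to1$ shows that $\Omega$ is dense.

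Now let $a\in\Omega$. The arcs $t\mapsto t+irt(1-t)$, $r\in\mathbb R$, run from $0$ to $1$ and are otherwise pairwise disjoint. One of them therefore avoids the countably many exceptional $z$. This gives a smooth path $\gamma\colon[0,1]\to\mathbb C$ with
$$\gamma(0)=0,\qquad\gamma(1)=1,\qquad\gamma(t)a\in\Omega\ \text{ for all }t. \tag{7}$$
In particular, $\Omega$ is connected.

### Step 2. Every $a\in\Omega$ lies in $L(A^\times)$

Take $\gamma$ as in (7). By (6),
$$b(t)=\gamma'(t)\,\big(1+K_{\gamma(t)a}\big)^{-1}Ga$$
is a continuous path in $B_1$. By (5) and (2), it satisfies
$$\delta b+\gamma\,(ab-ba)=\gamma'a. \tag{8}$$

Using (F2), solve in $B_1$ the equations
$$x'=xb,\qquad y'=-by,\qquad x(0)=y(0)=1 .$$
Then $(xy)'=0$, so $xy=1$. Both $yx$ and the constant $1$ solve $v'=vb-bv$ with $v(0)=1$, so $yx=1$.

Consider the $C^1$ path $w=\delta x-\gamma xa$ in $B_0$. We have $w(0)=0$, and by (8),
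$$w'=(\delta x)b+x\,(\delta b-\gamma'a-\gamma ba)=(\delta x)b-\gamma xab=wb .$$
By uniqueness in (F2), $w\equiv0$. At $t=1$ we obtain
$$\delta x=xa,\qquad \delta y=-y(\delta x)y=-ay .$$
By (1), both $x(1)$ and its inverse $y(1)$ lie in $A$. Thus $x(1)\in A^\times$ and $L(x(1))=a$.

### Step 3. The map $L$ induces a bijection $A^\times/\mathbb C^\times\to\Omega+\Lambda$

Since $L(e_\lambda x)=\lambda+L(x)$, Step 2 gives $\Omega+\Lambda\subset L(A^\times)$.

Conversely, let $x\in A^\times$, and write $L(x)=a+c$ with $a\in H$ and $c\in\mathbb C$. Then $d_a=d_{L(x)}$, so (4) gives $\ker d_a=x^{-1}(\ker\delta)x=\mathbb C$. Thus $a\in\Omega$, and by Step 2 we have $a=L(y)$ for some $y\in A^\times$. By (3), $L(xy^{-1})=c$. This says that $xy^{-1}$ is an eigenvector of $\delta$ with eigenvalue $c$, so $c\in\Lambda$. Hence $L(A^\times)=\Omega+\Lambda$.

By (3) again, $L(x)=L(y)$ if and only if $\delta(xy^{-1})=0$, that is, if and only if $x\in\mathbb C^\times y$.

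### Step 4. This bijection is a homeomorphism

It is continuous because $L$ is. Since $\Omega+\Lambda$ is metrizable, we may test continuity of the inverse on sequences.

Suppose $L(x_n)\to L(x)$, and put $y_n=x_nx^{-1}$. Then $L(y_n)\to0$ by (3). By (2), $y_n-\operatorname{tr}y_n=G\big(y_nL(y_n)\big)$. So for every $s$,
$$\|y_n-\operatorname{tr}y_n\|_s\le\varepsilon_{n,s}\|y_n\|_s,\qquad\text{where }\ \varepsilon_{n,s}=C\|L(y_n)\|_s\to0\ \text{ as }n\to\infty .$$
Taking $s=0$ shows that $\operatorname{tr}y_n\ne0$ for large $n$. For these $n$, rescale $x_n$ so that $\operatorname{tr}y_n=1$. Then, for each $s$ and all large $n$,
$$\|y_n-1\|_s\le\frac{\varepsilon_{n,s}}{1-\varepsilon_{n,s}} .$$
Hence the rescaled elements $x_n=y_nx$ converge to $x$ in $A$, as required.

### Step 5. The identity component

Taking traces in (3) shows that $\chi$ is a homomorphism. By Step 3, its image is $\operatorname{tr}(\Omega+\Lambda)=\Lambda$. Since $\chi$ is continuous and $\Lambda$ is discrete, $\chi$ is locally constant. Its kernel $N$ is therefore open and closed, so $N\supset A_0^\times$.

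By Step 3, $N=L^{-1}(\Omega)$. The homeomorphism of Step 4 thus restricts to a homeomorphism $N/\mathbb C^\times\to\Omega$. Both $\mathbb C^\times$ and $\Omega$ are connected, so $N$ is connected. Hence $N=A_0^\times$. This completes the proof of (i) and (ii). ∎

## 4. Solutions on the discriminant

Polishchuk uses the classification of bundles a second time, to solve $\delta x=xa$ when $a$ lies on the discriminant [P1, Corollary 2.7]. It is not needed there either.

> **Corollary.** For every $a\in H$, each of the equations $\delta x=xa$ and $\delta x=ax$ has a nonzero solution in $A$.

*Proof.* Choose $a_n\in\Omega$ with $a_n\to a$. Choose $x_n\in A^\times$ with $\delta x_n=x_na_n$ and $\|x_n\|_1=1$. By (2),
$$x_n=\operatorname{tr}x_n+G(x_na_n).$$
Since $G$ is compact, a subsequence of $(x_n)$ converges in $B_1$. Its limit $x$ satisfies $\|x\|_1=1$ and $\delta x=xa$, and $x\in A$ by (1). For the second equation, apply this result to the opposite algebra, which is $A_{-\theta}$. ∎
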